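\documentclass[11pt,reqno]{amsart}

\usepackage{mathtools,amssymb,amsthm}
\usepackage{paralist}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\Set[2]{\left\{#1\ \middle\vert\ #2 \right\}}
\DeclareMathOperator{\supp}{supp}

\title[Gromov-compactifiability of Wasserstein spaces: a short proof]{Gromov-compactifiability of Wasserstein spaces:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jiang and Zhu determined the Polish metric spaces \(X\) for which the Wasserstein space \(\mathcal P_p(X)\) is Gromov-compactifiable: all of them if \(1<p<\infty\), the Gromov-compactifiable ones if \(p=\infty\), and the bounded Gromov-compactifiable ones if \(p=1\). We give a short, self-contained proof of this classification. For \(1<p<\infty\), two test measures reduce the problem to the triangle inequality in the plane, and neither the uniform convexity of \(L^p\) nor a separate argument for Dirac measures is needed. Sufficiency comes from integrating one pointwise inequality when \(p=1\), and from covering one ball by finitely many others when \(p=\infty\).
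\end{abstract}

\maketitle

\section{Introduction}

A metric space \((X,d)\) with a base point \(x_0\) is mapped into \(\mathbb R^X\) by its horofunction map
\[
h_{x_0}(z):=d(\cdot,z)-d(x_0,z).
\]
For the topology of pointwise convergence, this map is a continuous injection with relatively compact image, but its inverse can be discontinuous. When the inverse is continuous, \(X\) is called \emph{Gromov-compactifiable}. The term is due to Daniilidis, Garrido, Jaramillo, and Tapia-Garc\'ia \cite{DGJT}. They showed that the property can be tested, at each point and each scale, by the failure of equality in finitely many triangle inequalities.

The construction goes back to Gromov \cite{Gromov} and was developed further by Rieffel \cite{Rieffel}, among others. For boundaries and Busemann functions of Wasserstein spaces, see \cite{BK,ZLC}. Jiang and Zhu \cite{JZ} recently decided when the Wasserstein space \(\mathcal P_p(X)\) is Gromov-compactifiable, for every Polish metric space \(X\) and every \(1\le p\le\infty\). Their answer consists of the three theorems below, and we know of no other proof of it. The purpose of this note is to give a simpler one.

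\begin{theorem}\label{thm:one}
For a Polish metric space \(X\), the space \(\mathcal P_1(X)\) is Gromov-compactifiable exactly when \(X\) is both bounded and Gromov-compactifiable.
\end{theorem}

The two necessary conditions were found in \cite[Proposition~3.16(ii)]{DGJT} and by Jiang and Cui \cite[Theorem~1.1]{JC}. We derive both from one identity, and claim no novelty for this part. For sufficiency we keep the idea of \cite{JZ} of integrating the triangle defect against an optimal coupling. That paper goes on to use tightness and a lemma making the defect uniform on compact sets. We replace both by the observation that the points where a given finite test succeeds form a closed set.

\begin{theorem}\label{thm:p}
If \(1<p<\infty\), then \(\mathcal P_p(X)\) is Gromov-compactifiable for every Polish metric space \(X\).
\end{theorem}

Our argument differs most from the earlier one in this range. In \cite{JZ}, Clarkson's inequalities are applied along a sequence of optimal couplings to show that the property can fail only at a Dirac measure, and a second argument excludes Dirac measures. We test an arbitrary \(\mu\) against two measures: a Dirac mass \(\delta_w\), and the result of collapsing to \(w\) the part of \(\mu\) nearest to \(w\). All the distances involved are then controlled by three vectors in \(\mathbb R^2\). The theorem follows because a nonzero vector cannot be parallel to two independent ones.

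\begin{theorem}\label{thm:infty}
For a Polish metric space \(X\), the space \(\mathcal P_\infty(X)\) is Gromov-compactifiable exactly when \(X\) is.
\end{theorem}

Here we simplify the strategy of \cite{JZ} rather than replace it. The choice of a nearly farthest point in the proof of necessity, the test measures that collapse a ball and add a little mass at its center, and the use of the pigeonhole principle all come from that paper. We restate the hypothesis on \(X\) as a covering of balls and put a second atom in each test measure. This removes the case distinctions, and every piece of the resulting coupling obeys the same bound.

Section~\ref{sec:prelim} fixes notation and proves the criterion we use. Theorems~\ref{thm:one}, \ref{thm:p} and~\ref{thm:infty} are proved in Sections~\ref{sec:one}, \ref{sec:p} and~\ref{sec:infty}, respectively. From optimal transport we quote only that \(W_p\) is a metric and that optimal couplings exist.

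\section{Preliminaries}\label{sec:prelim}

\subsection{Horofunction extension}
In a metric space \((X,d)\), the \emph{triangle defect} is
\[
E_w(x,z):=d(w,x)+d(x,z)-d(w,z).
\]
It is \(2\)-Lipschitz in \(w\) and satisfies \(0\le E_w(x,z)\le 2d(w,x)\). The following criterion is known; see \cite[Remark~2.2(c)]{DGJT} and \cite[Proposition~2.1]{JZ}. We include the proof, which amounts to unwinding the definition.

\begin{proposition}\label{pro:criterion}
Consider the following conditions on a metric space \(X\).
\begin{enumerate}[\rm (a)]
\item \(X\) is Gromov-compactifiable.
\item For all \(x\in X\) and \(r>0\), there are a nonempty finite set \(F\subset X\) and \(\eta>0\) such that
\begin{equation}\label{eq:test}
\max_{w\in F}E_w(x,z)\ge\eta\qquad\text{whenever }d(x,z)>r.
\end{equation}
\item If \(x,z_1,z_2,\ldots\in X\) and \(E_w(x,z_n)\to0\) for all \(w\in X\), then \(z_n\to x\).
\end{enumerate}
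Then \textup{(a)} \(\Leftrightarrow\) \textup{(b)} \(\Rightarrow\) \textup{(c)}. If \(X\) has a dense sequence \((w_k)\), the three conditions are equivalent, and in \textup{(b)} one can take \(F=\{w_1,\ldots,w_n\}\) and \(\eta=1/n\) for some \(n=n(x,r)\).
\end{proposition}

\begin{proof}
The homeomorphism \(f\mapsto f-f(x)\) of \(h_{x_0}(X)\) onto \(h_x(X)\) sends \(h_{x_0}(z)\) to \(h_x(z)\). So, to test the continuity of \(h_{x_0}^{-1}\) at the image of \(x\), we may take \(x_0=x\). Since
\[
h_x(x)(w)-h_x(z)(w)=E_w(x,z)\ge0,
\]
the inequalities \(\max_{w\in F}E_w(x,z)<\eta\) describe the basic neighborhoods of \(h_x(x)\) in \(h_x(X)\). Hence (a) and (b) are equivalent, and clearly (b) implies (c).

Let \((w_k)\) be dense, and suppose that for some \(x\) and \(r\), condition \eqref{eq:test} fails for every pair \(F=\{w_1,\ldots,w_n\}\), \(\eta=1/n\). Choose \(z_n\) with \(d(x,z_n)>r\) and \(\max_{k\le n}E_{w_k}(x,z_n)<1/n\). Then \(E_w(x,z_n)\to0\) for each \(w=w_k\), and by the Lipschitz property for all \(w\in X\). Thus (c) fails.
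\end{proof}

\subsection{Wasserstein spaces}
From now on, \(X\) is complete and separable. We assume that it has at least two points, since the theorems are trivial otherwise. Open and closed balls are written \(B(x,r)\) and \(\overline B(x,r)\).

The space \(\mathcal P_p(X)\) consists of the Borel probability measures on \(X\) with finite \(p\)-th moment, or with bounded support if \(p=\infty\). A \emph{coupling} of \(\mu\) and \(\nu\) is a measure on \(X\times X\) with first marginal \(\mu\) and second marginal \(\nu\), and
\[
W_p(\mu,\nu):=\inf\Set{\|d\|_{L^p(\pi)}}{\pi\text{ is a coupling of }\mu\text{ and }\nu}.
\]
For \(1\le p\le\infty\), this is a metric on \(\mathcal P_p(X)\) and the infimum is attained \cite{GS}; see also \cite[Chapters~4 and~6]{Villani} for finite \(p\). A Dirac measure has only one coupling with a given \(\mu\), so
\[
W_p(\delta_w,\mu)=\|d(w,\cdot)\|_{L^p(\mu)}.
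\]
The triangle defect of \(\mathcal P_p(X)\) is denoted by
\[
E_\sigma(\mu,\nu):=W_p(\sigma,\mu)+W_p(\mu,\nu)-W_p(\sigma,\nu).
\]

We modify couplings in only one way. Given measures \(\pi'\le\pi\) on \(X\times X\), to \emph{move \(\pi'\) to \(w\)} is to replace the part \(\pi'\) of \(\pi\) by its image under \((y,z)\mapsto(w,z)\). The second marginal of \(\pi\) does not change. In the first marginal, the contribution of \(\pi'\) becomes an atom at \(w\) of the same mass.

\section{The case \texorpdfstring{\(p=1\)}{p=1}}\label{sec:one}

\subsection{Necessity}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:one}]
Let \(\sigma\in\mathcal P_1(X)\) and \(\nu=(1-t)\delta_x+t\delta_z\), where \(0<t\le1\). An optimal coupling of \(\sigma\) and \(\nu\) has the form \((\sigma-\tau)\otimes\delta_x+\tau\otimes\delta_z\), with \(0\le\tau\le\sigma\) and \(\tau(X)=t\). Since \(W_1(\delta_x,\nu)=t\,d(x,z)\), we get
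\begin{equation}\label{eq:twopoint}
E_\sigma(\delta_x,\nu)=\int_X E_w(x,z)\,d\tau(w).
\end{equation}
Assume that \(\mathcal P_1(X)\) is Gromov-compactifiable, so that it satisfies condition (c) of Proposition~\ref{pro:criterion}.

Suppose that \(E_w(x,z_n)\to0\) for all \(w\in X\). By \eqref{eq:twopoint} with \(t=1\) and dominated convergence, \(E_\sigma(\delta_x,\delta_{z_n})\to0\) for every \(\sigma\). Hence \(d(x,z_n)=W_1(\delta_x,\delta_{z_n})\to0\). Thus \(X\) satisfies (c) and is Gromov-compactifiable.

If \(X\) were unbounded, we could choose points with \(1\le d(x,z_n)\to\infty\) and put \(t_n:=1/d(x,z_n)\) and \(\nu_n:=(1-t_n)\delta_x+t_n\delta_{z_n}\). For every \(\sigma\) and every \(L>0\), \eqref{eq:twopoint} gives
\[
E_\sigma(\delta_x,\nu_n)\le 2Lt_n+2\int_{\{d(\cdot,x)>L\}}d(w,x)\,d\sigma(w).
\]
Letting \(n\to\infty\) and then \(L\to\infty\) shows that \(E_\sigma(\delta_x,\nu_n)\to0\). But \(W_1(\delta_x,\nu_n)=1\), contrary to (c).
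\end{proof}

\subsection{Sufficiency}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:one}]
Let \(X\) be Gromov-compactifiable, with diameter \(M<\infty\) and a dense sequence \((w_k)\). Fix \(\mu\in\mathcal P_1(X)\) and \(r>0\). Let \(K_n\) be the set of \(x\) for which \eqref{eq:test} holds with \(F=\{w_1,\ldots,w_n\}\) and \(\eta=1/n\). It is closed, because its complement is the union over \(z\in X\) of the open sets
\[
\Set{x\in X}{d(x,z)>r,\ \max_{k\le n}E_{w_k}(x,z)<1/n}.
\]
The sets \(K_n\) increase, and they cover \(X\) by Proposition~\ref{pro:criterion}. Choose \(n\) with \(M\mu(X\setminus K_n)\le r\). For all \(x,z\in X\),
\[
d(x,z)\le r+M\chi_{X\setminus K_n}(x)+Mn\sum_{k=1}^nE_{w_k}(x,z),
\]
because one of the last two terms is at least \(M\) when \(d(x,z)>r\).

Integrate this inequality against an optimal coupling \(\pi\) of \(\mu\) and any \(\nu\in\mathcal P_1(X)\). Term by term, \(\int E_w\,d\pi=E_{\delta_w}(\mu,\nu)\), so
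\[
W_1(\mu,\nu)\le 2r+Mn\sum_{k=1}^nE_{\delta_{w_k}}(\mu,\nu).
\]
If \(W_1(\mu,\nu)>3r\), one of these \(n\) defects is therefore at least \(r/(Mn^2)\). This is condition (b) for \(\mathcal P_1(X)\).
\end{proof}

\section{The range \texorpdfstring{\(1<p<\infty\)}{1 < p < infinity}}\label{sec:p}

Write \(|(s,t)|:=(|s|^p+|t|^p)^{1/p}\) for \((s,t)\in\mathbb R^2\). We need only the fact that, for this norm, \(|u+g|<|u|+|g|\) whenever \(u\) and \(g\) are linearly independent.

\begin{lemma}\label{lem:plane}
Let \(u,v\in\mathbb R^2\) be linearly independent, and put
\[
\Phi(g):=\big(|u|+|g|-|u+g|\big)+\big(|v|+|g|-|v+g|\big).
\]
Then \(\inf_{|g|\ge r}\Phi(g)>0\) for every \(r>0\).
\end{lemma}

\begin{proof}
A nonzero \(g\) is not parallel to both \(u\) and \(v\), so \(\Phi(g)>0\). Hence \(\Phi\) has a positive minimum on the compact curve \(|g|=r\). For \(t\ge1\), we have \(|u+tg|\le|u+g|+(t-1)|g|\), and likewise for \(v\). Thus \(\Phi(tg)\ge\Phi(g)\), and the same minimum is a lower bound for \(|g|\ge r\).
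\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
Fix \(\mu\in\mathcal P_p(X)\). Choose \(w\in X\) with \(\mu\ne\delta_w\), and write \(\varphi:=d(w,\cdot)\). Let \(R>0\) be a median of \(\varphi\) for \(\mu\) conditioned on \(\{\varphi>0\}\), so that \(\{0<\varphi\le R\}\) and \(\{\varphi\ge R\}\) both have positive measure. Let \(\theta\colon X\to[0,1]\) equal \(1\), \(\frac12\) and \(0\) on the sets \(\{\varphi<R\}\), \(\{\varphi=R\}\) and \(\{\varphi>R\}\), respectively. Split \(\mu\) into an inner and an outer part, and collapse the inner part:
\[
\alpha:=\theta\mu,\qquad
\beta:=(1-\theta)\mu,\qquad
\sigma:=\alpha(X)\delta_w+\beta\in\mathcal P_p(X).
\]
By the choice of \(R\), the numbers \(a:=\|\varphi\|_{L^p(\alpha)}\) and \(b:=\|\varphi\|_{L^p(\beta)}\) are positive. So the vectors
\[
u:=(a,b),\qquad v:=(a,0)
\]
are linearly independent.

We first claim that
\begin{equation}\label{eq:lower}
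W_p(\delta_w,\mu)=|u|,\qquad W_p(\sigma,\mu)\ge|v|.
\end{equation}
The equality is immediate. The inequality says that the cheapest way to fill an atom is with the nearest mass, an instance of the bathtub principle \cite[Theorem~1.14]{LL}. To check it directly, integrate the inequality
\[
d(x,y)^p\ge R^p\chi_{\{w\}}(x)-\big(R^p-\varphi(y)^p\big)_+
\qquad(x,y\in X)
\]
against any coupling of \(\sigma\) and \(\mu\). Since \((R^p-\varphi^p)_+=\theta\,(R^p-\varphi^p)\), this gives
\[
W_p(\sigma,\mu)^p\ge R^p\alpha(X)-\int_X(R^p-\varphi^p)\,d\alpha=a^p.
\]

Now let \(\nu\in\mathcal P_p(X)\), and let \(\pi\) be an optimal coupling of \(\mu\) and \(\nu\), in the variables \((y,z)\). Put \(\pi_1:=\theta(y)\pi\) and \(\pi_2:=\pi-\pi_1\); their first marginals are \(\alpha\) and \(\beta\). The vector
\[
g=(g_1,g_2):=\big(\|d\|_{L^p(\pi_1)},\|d\|_{L^p(\pi_2)}\big)
\]
satisfies \(|g|=W_p(\mu,\nu)\). As \(d(w,z)\le\varphi(y)+d(y,z)\), Minkowski's inequality gives
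\[
\|d(w,z)\|_{L^p(\pi_1)}\le a+g_1,\qquad
\|d(w,z)\|_{L^p(\pi_2)}\le b+g_2.
\]
Moving both \(\pi_1\) and \(\pi_2\) to \(w\) couples \(\delta_w\) with \(\nu\), while moving only \(\pi_1\) couples \(\sigma\) with \(\nu\). Therefore
\begin{equation}\label{eq:upper}
W_p(\delta_w,\nu)\le|u+g|,\qquad W_p(\sigma,\nu)\le|v+g|.
\end{equation}
By \eqref{eq:lower} and \eqref{eq:upper},
\[
E_{\delta_w}(\mu,\nu)+E_\sigma(\mu,\nu)\ge\Phi(g).
\]
For any \(r>0\), Lemma~\ref{lem:plane} now yields condition (b) at \(\mu\), with \(F=\{\delta_w,\sigma\}\) and \(\eta=\frac12\inf_{|g|\ge r}\Phi(g)\).
\end{proof}

\section{The case \texorpdfstring{\(p=\infty\)}{p = infinity}}\label{sec:infty}

\subsection{Necessity}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:infty}]
Assume that \(\mathcal P_\infty(X)\) is Gromov-compactifiable, and suppose that \(E_w(x,z_n)\to0\) for all \(w\in X\). For \(\sigma\in\mathcal P_\infty(X)\) we have \(W_\infty(\sigma,\delta_z)=\sup_{w\in\supp\sigma}d(w,z)\). So every \(w\in\supp\sigma\) satisfies
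\[
E_\sigma(\delta_x,\delta_{z_n})\le W_\infty(\sigma,\delta_x)-d(w,x)+E_w(x,z_n).
\]
Letting \(n\to\infty\) and then taking the infimum over \(w\) shows that \(E_\sigma(\delta_x,\delta_{z_n})\to0\). Condition (c) for \(\mathcal P_\infty(X)\) gives \(z_n\to x\). Thus the separable space \(X\) satisfies (c), and is Gromov-compactifiable.
\end{proof}

\subsection{Sufficiency}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:infty}]
Let \(X\) be Gromov-compactifiable. Fix \(\mu\in\mathcal P_\infty(X)\), \(r>0\) and \(x\in\supp\mu\), and take \(F\) and \(\eta\) as in \eqref{eq:test}. Since \(E_x(x,\cdot)=0\), we may replace \(x\) by any other point if it occurs in \(F\). Then
\[
\rho:=\tfrac12\min\{\eta,r,d(x,F)\}>0,
\qquad
R_w:=d(w,x)-\rho\ge\rho\quad(w\in F).
\]
We use the hypothesis on \(X\) in the form
\begin{equation}\label{eq:cover}
\overline B(x,c+\rho)\subset\bigcup_{w\in F}\overline B(w,c+R_w)
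\qquad\text{for all }c>2r.
\end{equation}
Indeed, a point \(z\) violating this inclusion would satisfy \(E_w(x,z)<2\rho\le\eta\) and \(d(x,z)\ge d(w,z)-d(w,x)>c-\rho>r\) for every \(w\in F\), contrary to \eqref{eq:test}.

Put \(A:=B(x,\rho)\) and \(q:=\mu(A)/\#F>0\). For \(w\in F\), the ball \(C_w:=\overline B(w,R_w)\) is disjoint from \(A\). Define
\[
\sigma_w:=\big(\mu(C_w)+q\big)\delta_w+\big(\mu(A)-q\big)\delta_x+\mu|_{X\setminus(A\cup C_w)}\in\mathcal P_\infty(X).
\]
The atom at \(w\) is heavier than \(\mu(C_w)\), so an optimal coupling of \(\sigma_w\) and \(\mu\) gives positive mass to \(\{w\}\times(X\setminus C_w)\). Hence
\[
\kappa:=\min_{w\in F}\big(W_\infty(\sigma_w,\mu)-R_w\big)>0.
\]

Let \(\nu\in\mathcal P_\infty(X)\) satisfy \(c:=W_\infty(\mu,\nu)>2r\), and let \(\pi\) be an optimal coupling of \(\mu\) and \(\nu\). The measure \(\pi|_{A\times X}\) has mass \(\mu(A)\) and is concentrated on \(A\times\overline B(x,c+\rho)\). By \eqref{eq:cover}, there is \(w\in F\) such that \(A\times\overline B(w,c+R_w)\) has \(\pi\)-measure at least \(q\). Scale the restriction of \(\pi\) to this set down to a measure \(\pi'\) of mass \(q\).

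Move \(\pi|_{C_w\times X}\) and \(\pi'\) to \(w\), move \(\pi|_{A\times X}-\pi'\) to \(x\), and keep the rest of \(\pi\). The result is a coupling of \(\sigma_w\) and \(\nu\). On these four pieces, \(d\) is almost everywhere at most \(c+R_w\), \(c+R_w\), \(c+\rho\) and \(c\), respectively. Thus \(W_\infty(\sigma_w,\nu)\le c+R_w\), and
\[
E_{\sigma_w}(\mu,\nu)\ge W_\infty(\sigma_w,\mu)-R_w\ge\kappa.
\]
Neither \(\kappa\) nor the finite family \((\sigma_w)_{w\in F}\) depends on \(\nu\), so \(\mathcal P_\infty(X)\) satisfies condition (b).
\end{proof}

\end{document}
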